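\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BR}{\mathrm{Br}}

\begin{document}

\title[Weighted restriction without decoupling]{A weighted restriction estimate in $\mathbb R^2$ without decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted restriction estimate of Cao, Guo, Li and Wang, in its whole range of exponents. A $TT^*$ computation replaces refined decoupling, wave packets and the two-ends induction. The only deep input is the case $t=1$ of the two-ends Furstenberg estimate.
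\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the weighted estimate for the Fourier extension operator obtained in \cite{CGLW}, which for one-dimensional weights goes back to Wu \cite{Wu}.

\subsection{Overview}

For a smooth compact curve $S\subset\R^2$ with nonvanishing curvature and arc length measure $\si_S$, put
\[
E_Sf(x):=\int_S e^{2\pi i x\cdot\xi}f(\xi)\,d\si_S(\xi).
\]
A bounded set is a {\bf Katz--Tao $(\de,t)$-set} if its intersection with each ball of radius $\rho\in[\de,1]$ can be covered by $O((\rho/\de)^t)$ balls of radius $\de$. For $0\le t\le2$, set
\[
q_0:=\max\Big\{\frac{6t+12}{6-t},\frac{18t}{t+4}\Big\},
\qquad
\kappa:=\min\{2t,t+1\}.
\]
The result to be proved is \cite[Theorem 1.1]{CGLW}.

\begin{theorem}\label{main}
Let $0\le t\le2$, and let $X\subset B_R(0)$ be a union of unit balls whose $R^{-1}$-dilate is a Katz--Tao $(R^{-1},t)$-set. If
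\begin{equation}\label{range}
p\ge2,\qquad q\ge\max\Big\{q_0,\ \kappa\Big(1-\frac1p\Big)^{-1},\ p\Big\},
\end{equation}
then for every $\e>0$ and every $f\in L^p(S,d\si_S)$,
\[
\|E_Sf\|_{L^q(X)}\lesssim_\e R^\e\|f\|_{L^p(S,d\si_S)}.
\]
\end{theorem}

The proofs in \cite{Wu,CGLW} rest on two deep theorems: refined decoupling \cite{GIOW}, and the two-ends Furstenberg estimate for $t$-dimensional families of lines \cite{WW24,WW26}. These are joined by a wave packet decomposition, a two-ends induction on scales, a hairbrush estimate, and a second induction for the narrow part. Zhao and Zhao \cite{ZZ} have since improved the exponent for $t=1$ by adding further steps to the same scheme.

The proof below uses no decoupling, wave packets or hairbrush estimate, and neither of these inductions. It needs the Furstenberg estimate only for one-dimensional families of lines, whatever the value of $t$. That purely geometric statement, which the earlier proofs also use, and van der Corput's lemma are the only results quoted. For $1/2\le t<1$ the argument gives a slightly better exponent than $q_0$; see Theorem \ref{better}.

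The idea is as follows. Suppose that $\|f\|_2=1$ and $|E_Sf|\ge\la$ on a finite set. By duality, an exponential sum with frequencies in this set has a large $L^2$ norm on $S$. Cut the sum along a grid of side $w$, and let $H(w)$ be the normalized sum of the squared norms of the pieces. Expanding the square gives three bounds for the growth of $H$. They come from the decay of $\widehat{\si_S}$, from the fact that two lines meet only once, and from the Furstenberg estimate. By the first bound, $H$ cannot grow as long as each $w$-square holds fewer than $Hw^{1/2}$ points. We apply the other two at the first scale above $\la^{-2}$ where this condition fails. Their product takes the place of refined decoupling.

Several ingredients are borrowed. The duality step is that of Tomas \cite{Tomas} and Hal\'asz--Montgomery \cite{Montgomery}, and its use on smaller squares is modelled on Huxley's subdivision \cite{Huxley}. Orthogonality between squares that share no tube is in the spirit of Wolff \cite{Wolff} and Erdo\u gan \cite{Erdogan}. The closest method is the $L^2$ ball inflation of Liu and of Gan, Liu and Wu (see \cite[Section 2.3]{GLW}). It also discards heavy tubes at several scales, and it removes decoupling from the $5/4$ theorem of \cite{GIOW} on distance sets. The dual use of the Furstenberg estimate in this problem is Wu's \cite{Wu}. Its application to thicker tubes, together with double counting and a density parameter, appears in \cite[Section 3]{ZZ}, where decoupling is still needed. What is added here is the deletion argument of Lemma \ref{pruning} and the choice of scales in Section \ref{sec-scales}.

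\subsection{Structure of the article}

Section \ref{sec-prelim} contains the geometric tools and reduces Theorem \ref{main} to a broad estimate. That estimate is proved in Section \ref{sec-broad}. Section \ref{sec-further} records two remarks that are not needed for the proof.

\subsection{Notation}

We write $e(z)=e^{2\pi iz}$. For an interval $\si$, we put $f_\si=f\mathbf 1_\si$, and $3\si$ is the concentric interval of three times the length. Throughout, $\e>0$ is small and fixed, $R$ is large in terms of $\e$, and
\[
K\sim R^{\e^4},\qquad A\sim R^{\e^{100}}
\]
are integers, as in \cite{CGLW}. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\e$, on the curve and on the constants in the hypotheses. We write $\alpha\lessapprox\beta$ if $\alpha\lesssim K^{C\log(1/\e)}\beta$ for an absolute constant $C$. This implies $\alpha\lesssim R^{\e/2}\beta$.

\section{Preliminaries}\label{sec-prelim}

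After cutting $S$ into finitely many arcs and changing coordinates, we may replace $E_S$ by
\[
E_\Phi f(x):=\int e\big(x_1\xi+x_2\Phi(\xi)\big)f(\xi)\,d\xi .
\]
Here $f$ is supported in $[-1,1]$, and $\Phi\in C^\infty([-2,2];\R)$ satisfies
\begin{equation}\label{phase}
\Phi(0)=\Phi'(0)=0,\qquad \Phi''\sim1,\qquad |\Phi^{(j)}|\lesssim_j1\quad(j\ge3).
\end{equation}
All estimates will be uniform over such $\Phi$.

Call a finite set $X\subset\R^2$ a {\bf $t$-set with constant $D$}, where $D\ge1$, if
\[
\#(X\cap B_\rho(x))\le D\rho^t\qquad\text{for all }x\in\R^2,\ \rho\ge1 .
\]
When $D\lesssim1$ we simply say {\bf $t$-set}. If $X$ is as in Theorem \ref{main}, then each $X\cap(z+\Z^2)$ is a $t$-set with $O(R^2)$ points, and
\begin{equation}\label{average}
\int_Xg=\int_{[0,1)^2}\ \sum_{x\in X\cap(z+\Z^2)}g(x)\,dz .
\end{equation}
The case $q=\infty$ is trivial, so it suffices to prove the following.

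\begin{theorem}\label{discrete}
Let $X$ be a $t$-set with $\#X\lesssim R^2$. If \eqref{range} holds and $q<\infty$, then $\|E_\Phi f\|_{\ell^q(X)}\lesssim R^\e\|f\|_p$.
\end{theorem}

\subsection{Katz--Tao Sets and Uniform Sets}

The next two lemmas are standard; compare \cite[Section 2]{WW26}.

\begin{lemma}\label{splitting}
A $t$-set with constant $D$ is a union of $\lceil D\rceil$ $t$-sets with constant $45$.
\end{lemma}

\begin{proof}
List the points so that those in any dyadic square are consecutive, and sort them by their position in the list modulo $\lceil D\rceil$. Each class has at most $\rho^t+1$ points in a dyadic square of side $\rho\ge1$. A ball of radius $\rho$ meets at most nine dyadic squares with side in $[\rho,2\rho)$.
\end{proof}

A {\bf scale} is a number $w=K^j\le R^5$ with $j\in\{0,1,2,\dots\}$. There are at most $6\e^{-4}$ scales. A {\bf $w$-square} is a set $w(z+[0,1)^2)$ with $z\in\Z^2$. A nonempty finite set $X$ is {\bf uniform} if, for each scale $w$, the $w$-squares meeting $X$ are at distance at least $w$ from each other, and the numbers of points of $X$ in them agree up to a factor $2$. We write $n(w)$ for the least of these numbers. Then
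\begin{equation}\label{doubling}
n(w)\le n(Kw)\le2K^2n(w).
\end{equation}

\begin{lemma}\label{uniform}
If $1\le\#X\lesssim R^2$, then $X$ has a uniform subset with at least $\#X/K$ points.
\end{lemma}

\begin{proof}
Go through the scales in increasing order. At scale $w$, sort the $w$-squares by $z$ modulo $2$ and by the dyadic size of the number of remaining points in them, and keep the class containing the most points. Only whole squares are removed, so the smaller scales are not disturbed. The total loss is $(\log R)^{O(1)}\le K$.
\end{proof}

\subsection{Two-ends Furstenberg Estimates}\label{sec-tubes}

We quote the following theorem of Wang and Wu, which builds on \cite{OS,RW}.

\begin{theorem}\label{WW}
Let $0<\e_2<\e_1<1$. Let $L$ be a set of lines whose dual points form a $\de$-separated Katz--Tao $(\de,1)$-set. For $\ell\in L$, let $Y(\ell)\subset B_1(0)$ be a union of $\de$-balls in the $\de$-neighborhood of $\ell$. Suppose that $|Y(\ell)|\ge\mu\de$, and that $|Y(\ell)\cap J|\lesssim\de^{\e_2}|Y(\ell)|$ for every $\de\times\de^{\e_1}$ rectangle $J$. Then
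\[
\Big|\bigcup_{\ell\in L}Y(\ell)\Big|\gtrsim_{\e_1,\e_2}\de^{\e_1}\mu^{1/2}\sum_{\ell\in L}|Y(\ell)| .
\]
\end{theorem}

This is \cite[Theorem 1.5]{WW26} for $t=1$, where the factor $\ga_{Y,1}$ of that paper is $O(1)$, with its arbitrarily small loss taken to be $\de^{\e_1/2}$. See also \cite[Theorem 2.1]{WW24}.

Fix a boundedly overlapping cover of $[-1,1]$ by intervals $\si$ of length $\sim K^{-1}$, called {\bf caps}. Let $\de^{-1}=K^j$ be a scale with $j\ge1$. A {\bf tube} of slope $u$ is a strip
\[
T_{u,v}:=\{y\in\R^2:|y_1+uy_2-v|\le C_0\de\},\qquad u,v\in\de\Z,
\]
where $C_0$ is a large constant depending on \eqref{phase}. Let $\T_\si$ be the family of tubes whose slope is within $K^{-1}$ of $\Phi'(3\si)$. A point lies in $O(1)$ tubes of each slope. Since $\Phi''\sim1$, an interval of length $K^{-1}$ contains slopes from $O(1)$ of the families $\T_\si$.

In the next two statements, $P\subset[0,1]^2$ is $\de$-separated and $\de^{-1}P$ is a $1$-set with constant $D$.

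\begin{corollary}\label{incidence}
Let $\cT$ be a finite set of tubes and $M$ a positive integer. Suppose that for each $y\in P$ there are at least $A^{1/2}$ caps $\si$ such that $y$ lies in at least $M$ tubes of $\cT\cap\T_\si$. Then
\[
\#P\lesssim K\min\big\{M^{-2}(\#\cT)^2,\ D\de^{-1/2}M^{-3/2}\#\cT\big\}.
\]
\end{corollary}

\begin{proof}
Each $y\in P$ lies in at least $M^2$ pairs of tubes of $\cT$ whose slopes differ by at least $K^{-1}$. Two such tubes share $O(K)$ points of $P$. This proves the first bound.

For the second we may assume $D\lesssim1$, by Lemma \ref{splitting}. If $j=1$, then $M\lesssim1$ and $\#P\lesssim K$, and there is nothing to prove. Let $j\ge2$. For $y\in P$, choose $\lceil A^{1/2}\rceil$ of its caps, and for each of them $M$ tubes of $\cT\cap\T_\si$ through $y$. Let $\ell_y=\{(u,y_1+uy_2):u\in\R\}$, and let $Y(\ell_y)$ be the union of the $\de$-balls centered at $(u,y_1+uy_2)$, where $u$ runs over the slopes of the chosen tubes.

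Then $|Y(\ell_y)|\sim A^{1/2}M\de^2$, and a ball of radius $K^{-1}$ contains only $O(M\de^2)$ of this area. After a fixed dilation, Theorem \ref{WW} therefore applies with $\e_1=1/j$, $\e_2=\e^{96}/(2j)$ and $\mu\sim M\de$. Its constant is uniform, as $j$ takes $O(1)$ values. Every $Y(\ell_y)$ lies within $O(\de)$ of $\{(u,v):T_{u,v}\in\cT\}$. Hence
\[
\de^2\#\cT\gtrsim K^{-1}(M\de)^{1/2}M\de^2\,\#P. \qedhere
\]
\end{proof}

It follows that $P$ obeys a Szemer\'edi--Trotter bound once a few caps are discarded at a typical point.

\begin{lemma}\label{pruning}
There are sets $P_\si\subset P$, one for each cap, with these properties.
\begin{enumerate}
\item Apart from at most $K^{-1/2}\#P$ exceptional points, each point of $P$ belongs to $P_\si$ for all but at most $A^{2/3}$ caps.
\item For each cap $\si$,
\[
\max_{T\in\T_\si}\#(P_\si\cap T)\le2K^3(\#P)^{1/2},
\qquad
\sum_{T\in\T_\si}\big(\#(P_\si\cap T)\big)^3\lessapprox D^2\de^{-1}\#P .
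\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each cap $\si$ and each dyadic $k\in[1,\#P]$, run the following process, starting afresh from $P$. Let $M$ decrease through the powers of two down to $1$, beginning at a value $O(\de^{-1})$ that exceeds the number of tubes of $\T_\si$ through any point. At step $M$, let $\cT_{\si,k,M}$ be the set of tubes of $\T_\si$ containing at least $k$ remaining points, and delete the points that lie in at least $M$ of these tubes.

The families $\cT_{\si,k,M}$ shrink as $M$ decreases. So when step $M$ begins, each remaining point lies in fewer than $2M$ tubes of $\cT_{\si,k,M}$. Counting incidences gives
\begin{equation}\label{few-tubes}
\#\cT_{\si,k,M}\le2Mk^{-1}\#P .
\end{equation}
Call $(k,M)$ {\bf large} if
\[
k\ge K^3\min\big\{(\#P)^{1/2},\ D(\de M)^{-1/2}\big\}.
\]
Let $P_\si$ consist of the points that are never deleted, for the cap $\si$, at a step with $(k,M)$ large.

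To prove (1), fix a large pair and put $\cT=\bigcup_\si\cT_{\si,k,M}$. There are $O(K)$ caps. By Corollary \ref{incidence} and \eqref{few-tubes}, the number of points deleted at this step for at least $A^{1/2}$ caps is
\[
\lesssim\min\big\{K^3k^{-2}\#P,\ K^2D(\de M)^{-1/2}k^{-1}\big\}\,\#P\le K^{-1}\#P .
\]
There are $O(\log^2R)$ pairs $(k,M)$, so (1) follows.

To prove (2), suppose that $T\in\T_\si$ contains at least $k$ points of $P_\si$. If every step for this $k$ were large, these points would survive to the end. But then $T\in\cT_{\si,k,1}$, and the last step would delete them. So there is a first step $M$ at which $(k,M)$ is not large, and $T\in\cT_{\si,k,M}$. For this step,
\[
k<K^3(\#P)^{1/2},\qquad M<K^6D^2\de^{-1}k^{-2}.
\]
The first inequality bounds the maximum. By the second and \eqref{few-tubes}, there are at most $2K^6D^2\de^{-1}k^{-3}\#P$ such tubes $T$. Summing over dyadic $k$ bounds the sum of cubes.
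\end{proof}

\subsection{Broad--Narrow Argument}

Let $\BR_AE_\Phi f(x)$ be the $A$-th largest of the numbers $|E_\Phi f_\si(x)|$, as $\si$ runs over the caps. The following estimate is proved in Section \ref{sec-broad}.

\begin{theorem}\label{broad}
If $X$ is a $t$-set with $\#X\lesssim R^2$, then
\[
\|\BR_AE_\Phi f\|_{\ell^{q_0}(X)}\lessapprox\|f\|_2 .
\]
\end{theorem}

By \eqref{average} and H\"older's inequality, this also gives the $L^2$-broad estimates of \cite[Section 2.3]{CGLW}, since $\frac12-\frac1{q_0}$ equals $\frac{2t}{3t+6}$ for $t\le1$ and $\frac{4t-2}{9t}$ for $t\ge1$. To deduce Theorem \ref{discrete} we use the argument of Bourgain and Guth \cite{BG}, with a maximal choice in place of induction.

\begin{proof}[Proof of Theorem \ref{discrete} from Theorem \ref{broad}]
Let $\|f\|_p=1$. Divide $[-1,1]$ repeatedly into $K$ equal parts, and take the first generation as the caps. Each interval obtained, including $[-1,1]$, has the form $\tau=[\xi_\tau-h,\xi_\tau+h]$ with $h=h_\tau$ a power of $K^{-1}$. Put
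\begin{gather*}
g_\tau(\xi):=f_\tau(\xi_\tau+h\xi),\qquad
\mathcal L_\tau x:=\big(h(x_1+\Phi'(\xi_\tau)x_2),\,h^2x_2\big),\\
\Phi_\tau(\xi):=h^{-2}\big[\Phi(\xi_\tau+h\xi)-\Phi(\xi_\tau)-h\Phi'(\xi_\tau)\xi\big].
\end{gather*}
Then $\Phi_\tau$ satisfies \eqref{phase}, and $\|g_\tau\|_2\lesssim h^{-1/p}\|f_\tau\|_p$.

The points where $|E_\Phi f|<R^{-1}$ contribute $O(1)$ to the norm. At any other point $x$, choose $\tau$ to maximize $h^{-\e/8}|E_\Phi f_\tau(x)|$. This quantity is $O(h^{1/3})$, so the maximum exists and is attained with $h\ge R^{-4}$. In particular $|E_\Phi f(x)|\le R^{\e/2}|E_\Phi f_\tau(x)|$.

By maximality, each child $\tau'$ of $\tau$ has $|E_\Phi f_{\tau'}(x)|\le K^{-\e/8}|E_\Phi f_\tau(x)|$. The children with $|E_\Phi f_{\tau'}(x)|<|E_\Phi f_\tau(x)|/(2K)$ account for at most half of $|E_\Phi f_\tau(x)|$. So there are at least $K^{\e/8}/2\ge A$ other children, and a change of variables gives
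\begin{equation}\label{pointwise}
|E_\Phi f(x)|\le2KR^{\e/2}\,h\,\BR_AE_{\Phi_\tau}g_\tau(\mathcal L_\tau x).
\end{equation}

The preimage under $\mathcal L_\tau$ of a ball of radius $\rho$ can be covered by $O(1)$ balls of radius $\rho h^{-2}$, and also by $O(h^{-1})$ balls of radius $\rho h^{-1}$. Thus $\mathcal L_\tau X$ is a $t$-set with constant $O(h^{-\kappa})$. Split it by Lemma \ref{splitting} and apply Theorem \ref{broad} to each piece. As $q\ge q_0$, \eqref{pointwise} yields
\[
\|E_\Phi f\|_{\ell^q(X)}\lessapprox1+R^{\e/2}\Big(\sum_{\tau:\,h_\tau\ge R^{-4}}h_\tau^{\,q-q/p-\kappa}\|f_\tau\|_p^q\Big)^{1/q}.
\]
By \eqref{range}, the exponent of $h_\tau$ is nonnegative and $q\ge p$. Hence each of the $O(1)$ generations contributes at most $1$ to the sum.
\end{proof}

\section{Broad estimates}\label{sec-broad}

We now prove Theorem \ref{broad}. Let $\|f\|_2=1$, so that $\BR_AE_\Phi f\le1$. Values below $R^{-1}$ are harmless because $q_0\ge2$. By a dyadic decomposition and Lemma \ref{uniform}, it is enough to show the following: if $R^{-1}\le\la\le1$, and $\BR_AE_\Phi f\ge\la$ on a uniform $t$-set $X$ with $N\lesssim R^2$ points, then
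\begin{equation}\label{goal}
N\lessapprox\la^{-q_0}.
\end{equation}
For a scale $w$, put
\[
\ga(w):=\sup_{x\in\R^2,\ \rho\ge w}\frac{\#(X\cap B_\rho(x))}{\rho}.
\]
This is nonincreasing in $w$, and $n(w)\le\ga(w)w$.

\subsection{Choice of a cap}

Let $w<\rho$ be scales, and let $Q$ be a $\rho$-square meeting $X$. Map $Q$ onto $[0,1)^2$ by a translation and a dilation. Identify each $w$-square in $Q$ that meets $X$ with the image of its center, and call the resulting set $P(Q,w)$. Lemma \ref{pruning} applies to it with
\begin{equation}\label{parameters}
\de=\frac w\rho,\qquad D=\frac{2\ga(w)w}{n(w)},\qquad \#P(Q,w)\le\frac{\#(X\cap Q)}{n(w)},
\end{equation}
and produces sets $P_\si(Q,w)$.

Say that $\si$ is {\bf kept} at $x\in X$ if, for all scales $w<\rho$, the $w$-square containing $x$ belongs to $P_\si(Q,w)$, where $Q$ is the $\rho$-square containing $x$. There are $O(1)$ pairs of scales. By Lemma \ref{pruning}(1) and uniformity, at all but $O(K^{-1/2}N)$ points of $X$, all but $O(A^{2/3})$ caps are kept. At each such point, one of the $A$ caps with $|E_\Phi f_\si(x)|\ge\la$ is kept. Hence there are a cap $\si$, fixed from now on, and a set $Z\subset X$ with $\#Z\gtrsim N/K$, such that $\si$ is kept and $|E_\Phi f_\si|\ge\la$ at every point of $Z$.

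\subsection{Three $L^2$ estimates}

For $x\in Z$, choose $a_x$ of modulus one with $a_xE_\Phi f_\si(x)=|E_\Phi f_\si(x)|$. Take a smooth $\psi$ with $\mathbf 1_\si\le\psi\le\mathbf 1_{3\si}$ and $|\psi^{(j)}|\lesssim_jK^j$. For $U\subset\R^2$ and a scale $w$, define
\[
F_U(\xi):=\sum_{x\in Z\cap U}a_x\,e\big(x_1\xi+x_2\Phi(\xi)\big),
\qquad
H(w):=1+\frac1N\sum_{w\text{-squares }U}\int|F_U|^2\psi .
\]
Trivially $H(w)\lesssim n(w)$. By van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}, any smooth $\chi$ supported in $[-2,2]$ with $\|\chi\|_\infty+\|\chi'\|_1\lesssim1$ satisfies
\begin{equation}\label{decay}
|E_\Phi\chi(z)|\lesssim|z|^{-1/2}.
\end{equation}

\begin{proposition}\label{three}
Let $w\le W$ be scales. Then, with $\rho$ running over scales,
\begin{equation}\label{est-1}
H(W)\lessapprox H(w)+\max_{w<\rho\le W}n(\rho)\rho^{-1/2}.
\end{equation}
If moreover $W\le w^2/K$, then
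\begin{align}
H(W)&\lesssim K^3\Big(\frac{n(W)}{n(w)}\Big)^{1/2}H(w),\label{est-2}\\
H(W)&\lessapprox kH(w)+\frac{\ga(w)^2\,w\,W^{1/2}}{k\,n(w)}\qquad\text{for every }k\ge1.\label{est-3}
\end{align}
\end{proposition}

\begin{proof}
It suffices to bound each of the $O(1)$ increments $H(\rho)-H(\rho/K)$ with $w<\rho\le W$. Expanding the squares gives
\begin{equation}\label{increment}
H(\rho)-H(\rho/K)=\frac1N\sum_{(x,y)}a_x\overline{a_y}\,E_\Phi\psi(x-y),
\end{equation}
where $x,y\in Z$ lie in the same $\rho$-square but in different $(\rho/K)$-squares. There are at most $2n(\rho)N$ such pairs, and $|x-y|\ge\rho/K$ by uniformity. So \eqref{decay} gives \eqref{est-1}.

Now let $W\le w^2/K$, and put $\de=w/\rho\le K^{-1}$. Take a smooth $\phi\ge0$, supported in $[-1,1]$, whose integer translates sum to $1$. Write
\[
\psi=\sum_{u\in\de\Z}\psi_u,\qquad \psi_u(\xi):=\psi(\xi)\,\phi\Big(\frac{\Phi'(\xi)-u}{\de}\Big).
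\]
Only slopes $u$ of $\T_\si$ occur. Each $\psi_u$ is supported in an interval of length $O(\de)$, and $|\psi_u^{(j)}|\lesssim_j\de^{-j}$. The sum in \eqref{increment} splits into terms
\[
I(U,V,u):=\int F_U\overline{F_V}\,\psi_u ,
\]
where $U,V$ are $w$-squares that meet $Z$ and lie in the same $\rho$-square $Q$, but in different $(\rho/K)$-squares. Since $\si$ is kept on $Z$, both belong to $P_\si(Q,w)$.

Suppose first that no tube of slope $u$ contains both $U$ and $V$, viewed as points of $P(Q,w)$. For $z\in U-V$, the phase $z_1\xi+z_2\Phi(\xi)$ then has derivative at least $C_0w-O(w)\ge w$ in absolute value on the support of $\psi_u$. Its higher derivatives are $O(\rho)=O(w/\de)$. Each integration by parts thus gains a factor $w\de=w^2/\rho\ge K$, and $|E_\Phi\psi_u(z)|\lesssim R^{-10}$. All these terms together contribute $O(1)$ to \eqref{increment}.

In every other term, $U$ and $V$ lie in a tube $T\in\T_\si$ of slope $u$. Put $k_{Q,T}=\#(P_\si(Q,w)\cap T)$. We have the two bounds
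\[
|I(U,V,u)|\le\frac12\int\big(|F_U|^2+|F_V|^2\big)\psi_u,
\qquad
|I(U,V,u)|\lesssim n(w)^2\Big(\frac K\rho\Big)^{1/2},
\]
the second by \eqref{decay}. Use the first when $k_{Q,T}\le k$, and the second otherwise. Each $U$ lies in $O(1)$ tubes of each slope and $\sum_u\psi_u=\psi$, so
\[
|H(\rho)-H(\rho/K)|\lesssim kH(w)+\frac{n(w)^2}{N}\Big(\frac K\rho\Big)^{1/2}\sum_Q\ \sum_{T\in\T_\si:\ k_{Q,T}>k}k_{Q,T}^2 .
\]
We now apply Lemma \ref{pruning}(2) with the parameters \eqref{parameters}. For $k=4K^3(n(W)/n(w))^{1/2}$ the double sum is empty, which proves \eqref{est-2}. For any $k\ge1$ it is at most
\[
\frac1k\sum_Q\sum_{T\in\T_\si}k_{Q,T}^3\lessapprox\frac1k\Big(\frac{\ga(w)w}{n(w)}\Big)^2\frac\rho w\cdot\frac N{n(w)},
\]
which proves \eqref{est-3}.
\end{proof}

\subsection{Choice of scales}\label{sec-scales}

Let $m$ be the least power of $K$ with $m\ge K\la^{-2}$, and let $r=m^2/K$. Both are scales, and $m\le r$. Put
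\[
\La:=H(r),\qquad s:=n(m),\qquad \ga:=\ga(m),\qquad b:=\tfrac12\min\{t,1\}.
\]

\subsubsection{The scale $r$}
We have $\la\#Z\le\int_\si fF_{\R^2}$. Apply Cauchy--Schwarz, and then \eqref{decay} to the pairs of points in different $r$-squares:
\[
\la^2(\#Z)^2\le\int|F_{\R^2}|^2\psi\le N\La+O\big(r^{-1/2}(\#Z)^2\big).
\]
Since $r^{-1/2}\le K^{-1/2}\la^2$, the last term is absorbed by the left side. As $\#Z\gtrsim N/K$, we obtain
\begin{equation}\label{duality}
N\lessapprox m\La .
\end{equation}

\subsubsection{The scale $m$}
We claim that
\begin{equation}\label{local}
H(m)\lessapprox s^b .
\end{equation}
If $t\le1$, then $n(\rho)\lesssim\min\{s,\rho^t\}$ for $\rho\le m$, so
\[
n(\rho)\rho^{-1/2}\lesssim s^{t/2}\rho^{t(1-t/2)-1/2}=s^{t/2}\rho^{-(1-t)^2/2}\le s^b .
\]
Thus \eqref{local} follows from \eqref{est-1} with $w=1$. If $t>1$, use \eqref{est-2} to pass from $K^j$ to $K^{\lfloor j/2\rfloor+1}$, starting at $m$. After at most $C\log(1/\e)$ steps we reach a scale $w\le K^2$, where $H(w)\lesssim K^4$. The ratios in \eqref{est-2} telescope, and $H(m)\lessapprox s^{1/2}$.

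Next, let $w\in[m,r]$ be any scale with $H(w)\lessapprox s^b$. Apply \eqref{est-3} with $W=r$ and
\[
k^2=\frac{\ga m}{s^b}\cdot\frac{\ga w}{n(w)},
\]
noting that both fractions are at least $1$ and that $r^{1/2}\le m$. The result is
\begin{equation}\label{any-w}
\La^2\lessapprox\frac{\ga^2mw\,s^b}{n(w)} .
\end{equation}
By \eqref{local} we may take $w=m$, which gives
\begin{equation}\label{first}
\La^2\lessapprox(\ga m)^2s^{b-1}.
\end{equation}

\subsubsection{The stopping scale}
The bound \eqref{first} is good when $s$ is large. We complement it with
\begin{equation}\label{second}
\La^3\lessapprox(\ga m)^2s^b .
\end{equation}
If $n(w)<s^bw^{1/2}$ for every scale $w\in[m,r]$, then $\La\lessapprox s^b$ by \eqref{est-1} and \eqref{local}. In this case \eqref{second} follows from \eqref{first}.

Otherwise, let $w$ be the least scale in $[m,r]$ with
\[
n(w)\ge s^bw^{1/2}.
\]
By minimality and \eqref{doubling}, $n(\rho)\le2K^2s^b\rho^{1/2}$ for $m<\rho\le w$. So \eqref{est-1} and \eqref{local} give $H(w)\lessapprox s^b$, and \eqref{any-w} holds for this $w$. Also, \eqref{est-2} and \eqref{duality} give
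\[
\La^2\lessapprox\frac{N}{n(w)}\,s^{2b}\lessapprox\frac{m\La}{n(w)}\,s^{2b}.
\]
Divide by $\La$ and multiply by \eqref{any-w}:
\[
\La^3\lessapprox(\ga m)^2s^{b}\cdot\frac{s^{2b}w}{n(w)^2}\le(\ga m)^2s^b .
\]
This proves \eqref{second}.

\subsubsection{Interpolation}
Raise \eqref{first} to the power $b$ and \eqref{second} to the power $1-b$, and multiply. The powers of $s$ cancel, leaving $\La^{3-b}\lessapprox(\ga m)^2$. By \eqref{duality},
\begin{equation}\label{final}
N\lessapprox m\,(\ga m)^{2/(3-b)} .
\end{equation}
If $t\le1$, then $b=t/2$ and $\ga\lesssim m^{t-1}$. Hence
\[
N\lessapprox m^{\frac{3t+6}{6-t}} .
\]
If $t>1$, then $b=1/2$. A ball of radius $\rho\ge1$ contains $\lesssim\min\{\rho^t,N\}\le\rho N^{1-1/t}$ points of $X$, so $\ga\lesssim N^{1-1/t}$. Hence $N^5\lessapprox m^9N^{4-4/t}$, that is,
\[
N\lessapprox m^{\frac{9t}{t+4}} .
\]
Since $m\le K^2\la^{-2}$, we obtain \eqref{goal} in both cases. This proves Theorem \ref{broad}, and with it Theorem \ref{main}. \qed

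\section{Further discussions}\label{sec-further}

The value $b=t/2$ was chosen to reproduce the exponent of \cite{CGLW}. For $t<1$ a smaller value is available.

\begin{theorem}\label{better}
For $1/2\le t\le1$, Theorems \ref{main} and \ref{broad} hold with $q_0$ replaced by $2(2t+1)^2/(4t+1)$.
\end{theorem}

\begin{proof}
The derivation of \eqref{final} used only \eqref{local} and $0\le b\le1$. Since $n(\rho)\lesssim\rho^t$, we have $n(\rho)\rho^{-1/2}\lesssim n(\rho)^{1-1/(2t)}$. So \eqref{est-1} gives \eqref{local} with $b=1-1/(2t)$, and \eqref{final} becomes $N\lessapprox m^{(2t+1)^2/(4t+1)}$. The rest of the proof is unchanged.
\end{proof}

This exponent is smaller than $q_0$ for $t<1$, because then $1-1/(2t)<t/2$. We do not claim that it is the best known. Near $t=1$, the exponent $31/9$ corresponding to the broad estimate of \cite{ZZ} is smaller; see also \cite{CGL} for related estimates.

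Finally, an example indicates why a result such as Theorem \ref{WW} remains in the proof. Consider the complex parabola, with phase $\operatorname{Im}(z_1\zeta+z_2\zeta^2)$ for $z\in\mathbb C^2$ and $|\zeta|\le1$. For a small constant $c$, let $f$ be the indicator function of $\{|\operatorname{Im}\zeta|\le c/R\}$, and let $X$ be the $c$-neighborhood of $\R^2\cap B_R(0)$ in $\mathbb C^2$. Then $X$ has half the ambient dimension, $|X|\sim R^2$ and $\|f\|_2\sim R^{-1/2}$. The phase is $O(c)$, so each of about $K$ caps along the real axis contributes $\gtrsim(KR)^{-1}$ on $X$. The complex analogue of Theorem \ref{broad} for $t=1$ therefore fails for every exponent below $4$. A proof must use something that distinguishes $\R$ from $\mathbb C$, and here that is the role of Theorem \ref{WW}.

\end{document}
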